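\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{props}[thm]{Properties}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Sub{\mathcal S}
\newcommand\Til{\mathcal T}
\newcommand\defi[1]{\textbf{#1}}
\newcommand\norm[1]{\left\|#1\right\|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\title{A characterization of the corona limits forced by local rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every centrally symmetric convex body of $\R^d$, $d\geq 2$, is the corona limit of a uniformly repetitive tiling by cubes of two sizes, with pure discrete spectrum. The case of the ball answers a question of Akiyama, Caalim, Imai and Kaneko. Our tilings are $\Sub$-adic for a single finite set $\Sub$ of substitutions. From this we obtain a complete description of the shapes that a finite set of coloured polycubes can impose as the corona limit of all its tilings: they are the computable centrally symmetric convex bodies. In particular, there is an aperiodic set of squares of sides $1$ and $2$ all of whose tilings grow as a disc.
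\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simple model for the growth of a crystal consists in starting from one tile of a tiling, and adding at each step all the neighbours of the tiles already present. The set obtained after $n$ steps is the $n$-th corona. Its limit after division by $n$ is called the corona limit, or the growth form. In 2001, V.~G.~Zhuravlev (see~\cite{Zh}, and also~\cite{Fr,ACIK}) proved that for a periodic tiling this limit is a centrally symmetric convex polytope. So a periodic crystal never grows at the same speed in all directions.

The classical quasicrystals also have facets. In 2016, S.~Akiyama and K.~Imai (see~\cite{AI}) showed that Penrose tilings give a regular decagon, and polygons were later obtained for the tilings dual to regular multigrids (\cite{DHS,LP}). The round example listed in the survey~\cite{HS} is the pinwheel tiling, studied by C.~Radin and L.~Sadun (see~\cite{RS}). Its isotropy comes from tiles that point in infinitely many directions, so it is not repetitive under translations.

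In 2019, S.~Akiyama, J.~Caalim, K.~Imai and H.~Kaneko (see the list of problems in~\cite{ACIK}) asked what can be said about the corona limits of uniformly repetitive tilings, and whether one of them is a ball. We show that the ball occurs, as does every centrally symmetric convex body, in every dimension $d\geq2$ and with only two cubes as tiles: see theorem~\ref{thm_sadic} and corollary~\ref{cor_all}.

The order of a quasicrystal is expected to come from local interactions, so it is natural to require that the shape be imposed by finitely many matching rules. We determine exactly when this is possible. A compact set is the common corona limit of all the tilings by some finite set of coloured polycubes if and only if it is a centrally symmetric convex body whose gauge is computable: see theorem~\ref{thm_rules}. This is a counterpart, for growth forms, of the characterizations by computability of the entropies of shifts of finite type (\cite{HoM}) and of the slopes of planar tilings with coloured local rules (\cite{FS}). It gives an aperiodic tile set with circular growth: see corollary~\ref{cor_disc}. All the results hold whether neighbouring tiles are required to share a piece of facet or only a point.

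The closest earlier result belongs to first passage percolation. In 1995, O.~H\"aggstr\"om and R.~Meester (see~\cite{HM}) realized every centrally symmetric convex body as the limit shape of a stationary random medium. We borrow from them the idea of laying sparse highways in a slow medium. Periodic mixtures of two media have also been studied in homogenization theory (\cite{DP,BK}). Local rules bring two further constraints: the shape must be the same for every configuration of a closed family, and only a bounded amount of information should pass from one scale to the next. We meet the first one by enclosing all the configurations between a slow and a fast periodic medium, whose shapes converge to the same limit. We meet the second one by putting each highway on the diagonal of a box, so that its direction is recorded by the proportions of the box and costs no extra letter. The passage from substitutions to local rules is then a theorem of N.~Aubrun and M.~Sablik (see~\cite{AS}).

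\section{A criterion for a subshift to have a given corona limit}

This section contains the definitions, and a sufficient condition for all the tilings of a family to have the same corona limit.

\subsection{Coronas}

We fix $d\geq 2$, and we write $\norm{\cdot}$ for the supremum norm of $\R^d$ and $d_H$ for the associated Hausdorff distance. A \defi{body} is a compact convex subset $K$ of $\R^d$, with non-empty interior, such that $K=-K$. Its \defi{gauge} $N_K$ is the norm with unit ball $K$, and its \defi{support function} is $h_K(p)=\max_{x\in K}p\cdot x$.

In each of our tilings, the tiles are finite unions of cubes of a common grid. We fix for the whole article one of the two usual notions of adjacency:
\begin{itemize}
\item \defi{facet adjacency}: the intersection of the two tiles has positive $(d-1)$-dimensional measure;
\item \defi{point adjacency}: the two tiles intersect.
\end{itemize}
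A \defi{chain} of length $n$ is a sequence of tiles $t_0,\dots,t_n$ in which consecutive tiles are adjacent or equal. The $n$-th \defi{corona} of a tile $t$ is the union of the tiles joined to $t$ by a chain of length $n$. If this set divided by $n$ converges for $d_H$, then the limit does not depend on $t$, and it is the \defi{corona limit} of the tiling. A tiling is \defi{uniformly repetitive} if each of its finite patches has a translate in every sufficiently large ball.

Each $x\in\R^d$ lies in a unique half-open cube of the grid, and we call $t(x)$ the tile containing this cube. The least length of a chain from $t(x)$ to $t(y)$ is denoted by $D(x,y)$. It is a pseudo-distance on $\R^d$, and the $n$-th corona of $t(0)$ is the closure of $\{x \mid D(0,x)\leq n\}$.

\subsection{Tiling associated to a configuration}

We fix an integer $m\geq2$, and we put $\kappa=dm$. A \defi{configuration} is an element $\omega$ of $\{0,1\}^{\Z^d}$. Configurations are ordered coordinatewise, and $\Z^d$ acts on them by $(S^u\omega)(z)=\omega(z+u)$. A \defi{subshift} is a non-empty closed invariant set of configurations.

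The tiling $\Til(\omega)$ is defined as follows. If $\omega(z)=1$, the \defi{cell} $z+[0,1]^d$ is a tile. If $\omega(z)=0$, this cell is cut into $m^d$ cubic tiles of side $1/m$. We write $D_\omega$ for the pseudo-distance of $\Til(\omega)$.

\begin{props}
Let $\omega$ and $\omega'$ be configurations.
\begin{itemize}
\item[(P1)] If $\omega\leq\omega'$, then $D_{\omega'}\leq D_\omega$.
\item[(P2)] The union of a chain of length $n$ has diameter at most $n+1$, and
\[
\norm{x-y}-1\leq D_\omega(x,y)\leq\kappa(\norm{x-y}+1).
\]
\item[(P3)] A chain of $\Til(\omega)$ whose tiles lie in cells where $\omega=\omega'$ is a chain of $\Til(\omega')$.
\end{itemize}
\end{props}

\begin{proof}
If $\omega\leq\omega'$, each tile of $\Til(\omega)$ is contained in a tile of $\Til(\omega')$, and this sends chains to chains. This proves (P1). The first two assertions of (P2) hold because tiles have diameter at most $1$. By comparison with the zero configuration, we have $D_\omega(x,y)\leq\sum_i|\lfloor mx_i\rfloor-\lfloor my_i\rfloor|$, which gives the last one. Property (P3) is clear.
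\end{proof}

\subsection{Periodic configurations}

For $\ell\in\N_{\geq1}^d$, let $L_\ell=\ell_1\Z\times\dots\times\ell_d\Z$. A \defi{block} of size $\ell$ is an array of $0$ and $1$ indexed by $\prod_i\{0,\dots,\ell_i-1\}$. We identify it with the $L_\ell$-periodic configuration that extends it. In this way, it is also a block of size $\ell'$ whenever $L_{\ell'}\subseteq L_\ell$. For two blocks $B$ and $F$, we write $\delta(B,F)$ for the density of the set $\{z\in\Z^d\mid B(z)\neq F(z)\}$.

The next proposition is known (see~\cite{Zh,Fr,ACIK}). We recall the argument, since we need both the bounded error and the algorithm.

\begin{prop}\label{prop_per}
For every block $B$, there is a body $K_B$, with gauge denoted by $N_B$, such that
\[
\sup_{x,y\in\R^d}|D_B(x,y)-N_B(y-x)|<\infty .
\]
It is a polytope with rational vertices, which can be computed from $B$.
\end{prop}

\begin{proof}
Let $\ell$ be the size of $B$, and let $V$ be the number of tiles of $\Til(B)$ modulo $L_\ell$. We call loop a chain $t_0,\dots,t_n$ with $1\leq n\leq V$ and $t_n=t_0+\lambda$ for some $\lambda\in L_\ell$, and we call $\lambda/n$ its velocity. There are finitely many loops modulo $L_\ell$. Let $K_B$ be the convex hull of their velocities. It is symmetric, since loops can be reversed.

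A chain of length at least $V$ contains a loop. We can remove this loop and translate the rest of the chain by $-\lambda$. Repeating this on a shortest chain from $t(x)$ to $t(y)$, we see that $y-x$ is at distance at most $V$ from $D_B(x,y)K_B$. Hence $K_B$ spans $\R^d$, and $N_B(y-x)\leq D_B(x,y)+O(1)$.

Conversely, write $y-x=\sum_i\mu_i\lambda_i/n_i$, where $i$ runs through the loops modulo $L_\ell$, with $\mu_i\geq0$ and $\sum_i\mu_i=N_B(y-x)$. Start from $t(x)$. For each $i$ in turn, reach a translate of the $i$-th loop in a bounded number of steps, and follow this loop $\lfloor\mu_i/n_i\rfloor$ times. We end at bounded distance from $y$, so $D_B(x,y)\leq N_B(y-x)+O(1)$.
\end{proof}

\begin{ex}\label{ex_U}
Let $U$ be the unit ball of the norm $\sum_i|x_i|$ in the case of facet adjacency, and of the norm $\norm{x}$ in the case of point adjacency. For the two constant configurations, we have $K_1=U$ and $K_0=\frac1mU$.
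\end{ex}

\subsection{Enclosure between two periodic configurations}

A configuration $\omega$ is \defi{Toeplitz} if for each $z\in\Z^d$ it is constant on $z+L$, for some subgroup $L$ of finite index in $\Z^d$. In that case every finite patch of $\Til(\omega)$ repeats along a lattice, so $\Til(\omega)$ is uniformly repetitive.

\begin{thm}\label{thm_crit}
Let $K$ be a body and $X$ be a subshift. For each $k\geq1$, let $B_k$ and $F_k$ be blocks of the same size $\ell^{(k)}$, where the lattices $L_k=L_{\ell^{(k)}}$ form a decreasing sequence. Suppose that
\begin{itemize}
\item $B_k\leq B_{k+1}\leq F_{k+1}\leq F_k$ for every $k$,
\item $K_{B_k}$ and $K_{F_k}$ converge to $K$,
\item $\delta(B_k,F_k)$ converges to $0$,
\item for every $\omega\in X$ and every $k$, there is $u\in\Z^d$ with $S^uB_k\leq\omega\leq S^uF_k$.
\end{itemize}
Then $\Til(\omega)$ has corona limit $K$ for every $\omega\in X$. Moreover, $X$ is uniquely ergodic, it has pure discrete spectrum, and almost all its elements are Toeplitz.
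\end{thm}

\begin{proof}
Let $\omega\in X$. By (P1) and proposition~\ref{prop_per}, there are constants $c_k$ such that
\begin{equation}\label{eq_unif}
N_{F_k}(y-x)-c_k\leq D_\omega(x,y)\leq N_{B_k}(y-x)+c_k
\end{equation}
for all $x,y\in\R^d$. For $n\geq c_k$, the $n$-th corona of $t(0)$ therefore contains $(n-c_k)K_{B_k}$ and is contained in $(n+c_k)K_{F_k}$. We divide by $n$, and we let $n$ and then $k$ tend to infinity. This gives the first assertion.

The rest is the usual argument for regular Toeplitz sequences (see~\cite{JK}). Let $G=\varprojlim\Z^d/L_k$, and let
\[
Y=\{(\omega,\theta)\in X\times G\mid \forall k,\ S^{\theta_k}B_k\leq\omega\leq S^{\theta_k}F_k\}.
\]
This set is compact, and invariant under the diagonal action of $\Z^d$. For a given $\omega\in X$, the sets of $\theta$ satisfying the $k$-th condition are closed, non-empty, and decreasing with $k$. Hence $Y$ projects onto $X$. It projects onto $G$ because the action on $G$ is minimal.

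For $z\in\Z^d$, the set of $\theta$ such that $B_k(z+\theta_k)\neq F_k(z+\theta_k)$ has Haar measure $\delta(B_k,F_k)$. So for almost every $\theta$, each $z$ has an index $k$ for which these two values agree. For such a $\theta$, there is only one $\omega_\theta$ with $(\omega_\theta,\theta)\in Y$. It is constant on $z+L_k$, and so it is Toeplitz.

Any invariant probability measure of $X$ lifts to an invariant probability measure of $Y$, whose projection on $G$ must be the Haar measure. It is therefore the image of the Haar measure by $\theta\mapsto\omega_\theta$. This proves unique ergodicity. It also shows that $X$ is a measurable factor of an action by translations on a compact abelian group, so its spectrum is pure discrete.
\end{proof}

\section{Adding a vertex to a periodic corona limit}\label{s_vertex}

Starting from a slow block $C$ and a fast block $F$, we build here a block whose corona limit is approximately that of $C$, with one prescribed pair of opposite vertices added.

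\subsection{Diagonal mixtures}

A size $\ell'$ is \defi{reachable} from $\ell$ if it is obtained by finitely many operations of the form
\[
(\ell_1,\dots,\ell_d)\longmapsto(n_1\ell_1,\dots,n_d\ell_d),\qquad (n_1,\dots,n_d)\in\{2,3,4\}^d.
\]

Let $C\leq F$ be two blocks of size $\ell'$, let $a,b\in\N$, and let $0\leq j\leq 2^a$. Consider a cubic array with $2^{a+b}$ places on each side. Choose a diagonal joining two opposite corners, and number its places consecutively from $0$ to $2^{a+b}-1$. We put $F$ at the places of this diagonal whose number is congruent modulo $2^a$ to one of $0,\dots,j-1$, and we put $C$ at all the other places of the array. The resulting block $C'$, of size $2^{a+b}\ell'$, is a \defi{diagonal mixture} of $C$ and $F$ at the size $\ell'$. It satisfies $C\leq C'\leq F$.

\begin{thm}\label{thm_vertex}
Let $C\leq F$ be two blocks of size $\ell$, let $z\in\Int K_F$ and let $\varepsilon>0$. There is a diagonal mixture $C'$ of $C$ and $F$, at a size reachable from $\ell$, such that
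\[
d_H\big(K_{C'},\conv(K_C\cup\{\pm z\})\big)<\varepsilon\qquad\text{and}\qquad\delta(C,C')<\varepsilon .
\]
\end{thm}

The size $\ell'$ will set the direction of the new vertex, the integers $a$ and $j$ will set its distance from the origin, and a large $b$ will prevent any further change of the shape.

\subsection{Choice of the direction}

\begin{lemma}\label{l_dir}
The directions of the sizes reachable from $\ell$ are dense among the directions of vectors with positive coordinates.
\end{lemma}

\begin{proof}
With $k$ operations, we can multiply each $\ell_i$ by any number $2^k(3/2)^{x}2^{y}$ with $x,y\in\N$ and $x+y\leq k$, independently for each $i$. Since $\log(3/2)/\log2$ is irrational, the gaps of the set $E=\N\log(3/2)+\N\log 2$ tend to zero at infinity. Given a vector $w$ with positive coordinates, we take a large real number $r$, we choose for each $i$ an element of $E$ close to $r+\log(w_i/\ell_i)$, and then we take $k$ large enough.
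\end{proof}

If $z\in K_C$, theorem~\ref{thm_vertex} holds with $j=0$. So we suppose that $z$ is in the open set $\Int K_F\setminus K_C$. We may move $z$ by an arbitrarily small amount. We may also reflect some coordinates, since this reflects the tilings and their corona limits, and sends diagonal mixtures to diagonal mixtures. By lemma~\ref{l_dir}, we can thus assume for the rest of the section that $z$ is a positive multiple of a size $v_0$ reachable from $\ell$, and that
\begin{equation}\label{eq_between}
N_F(z)<1<N_C(z).
\end{equation}

\subsection{Speed along a single diagonal}

Let $e,a\in\N$, to be chosen later. We put $v=2^ev_0$, which is a reachable size, and $M=2^a$. Let
\[
Q_n=nv+\prod_{i=1}^d[0,v_i]\quad(n\in\Z),\qquad\Delta=\bigcup_{n\in\Z}Q_n .
\]
For $0\leq j\leq M$, let $\omega_j$ be the configuration equal to $F$ on the cells of the boxes $Q_n$ with $n$ congruent modulo $M$ to one of $0,\dots,j-1$, and equal to $C$ on all other cells. It is invariant under translation by $Mv$. By subadditivity, we can define
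\[
\tau_j=\inf_{n\geq1}\frac{D_{\omega_j}(0,nMv)}{nM}=\lim_{n\to\infty}\frac{D_{\omega_j}(0,nMv)}{nM}.
\]
This number is positive by (P2), and $\tau_0=N_C(v)$. Note that $\omega_M$ and $\tau_M$ do not depend on $M$.

\begin{lemma}\label{l_full}
For every $\eta>0$, we have $\tau_M\leq(1+\eta)N_F(v)$ when $e$ is large enough.
\end{lemma}

\begin{proof}
By proposition~\ref{prop_per}, there are an integer $h\geq1$ and a chain of $\Til(F)$ from $t(0)$ to $t(hv_0)$, of length at most $(1+\eta/2)hN_F(v_0)$. Let $k_0\in\N$ be such that this chain stays within distance $k_0$ of the origin. For each integer $k$ with $k_0\leq k\leq2^e-k_0$, its translate by $kv_0$ is a chain of $\Til(F)$ contained in $Q_0$. By (P3), it is a chain of $\Til(\omega_M)$.

We put end to end the translates for $k=k_0,k_0+h,k_0+2h,\dots$ in this range, and we join the two ends to $t(0)$ and $t(v)$ using (P2). We get
\[
D_{\omega_M}(0,v)\leq(1+\eta/2)N_F(v)+O(1),
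\]
with a constant independent of $e$. Since $\omega_M$ is invariant under translation by $v$, we have $\tau_M\leq D_{\omega_M}(0,v)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l_step}
For $0\leq j<M$, we have $0\leq\tau_j-\tau_{j+1}\leq 2\kappa^2(\norm v+3)/M$.
\end{lemma}

\begin{proof}
The first inequality comes from (P1). The configurations $\omega_j$ and $\omega_{j+1}$ differ only in the boxes $Q_{j+kM}$, $k\in\Z$, which we call modified. We claim that if a chain $t_0,\dots,t_s$ of $\Til(\omega_{j+1})$ goes from $t(x)$ to $t(y)$ and has tiles in at most $q$ modified boxes, then
\[
D_{\omega_j}(x,y)\leq s+q\kappa(\norm v+3).
\]

We argue by induction on $q$. If no tile is in a modified box, we use (P3). Otherwise, let $t_i$ be the first tile lying in a modified box, and let $t_{i'}$ be the last tile lying in this same box. Let $x'$ be an inner point of $t_{i-1}$, or $x'=x$ if $i=0$. Let $y'$ be an inner point of $t_{i'+1}$, or $y'=y$ if $i'=s$. We have $D_{\omega_j}(x,x')\leq i$ by (P3). We have $\norm{x'-y'}\leq\norm v+2$, so $D_{\omega_j}(x',y')\leq\kappa(\norm v+3)$ by (P2). Finally, the induction hypothesis gives $D_{\omega_j}(y',y)\leq s-i'+(q-1)\kappa(\norm v+3)$. The claim follows by adding these three bounds.

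By (P2), a shortest chain of $\Til(\omega_{j+1})$ from $t(0)$ to $t(nMv)$ stays within distance $\kappa nM\norm v+O(1)$ of the origin. So it has tiles in at most $2\kappa n+O(1)$ modified boxes. We apply the claim, divide by $nM$, and let $n$ tend to infinity.
\end{proof}

The next lemma says that the diagonal $\Delta$ gives no shortcut beyond those explained by the speed along $v$.

\begin{lemma}\label{l_line}
Fix $e$, $a$ and $j$, and let $K'=\conv(K_C\cup\{\pm v/\tau_j\})$. There is a constant $c>0$ such that
\[
\forall x,y\in\R^d,\quad N_{K'}(y-x)\leq D_{\omega_j}(x,y)+c .
\]
\end{lemma}

\begin{proof}
We have $N_{K'}\leq N_C$ and $N_{K'}(v)\leq\tau_j$. Take a shortest chain of $\Til(\omega_j)$ from $t(x)$ to $t(y)$. If none of its tiles lies in $\Delta$, it is a chain of $\Til(C)$, and we conclude by proposition~\ref{prop_per}.

Otherwise, its first and last tiles in $\Delta$ are at bounded distance from points $x'=n_1Mv$ and $y'=n_2Mv$, with $n_1,n_2\in\Z$. The parts of the chain before and after these two tiles are chains of $\Til(C)$, so their lengths are at least $N_{K'}(x'-x)-O(1)$ and $N_{K'}(y-y')-O(1)$. The middle part has length at least $D_{\omega_j}(x',y')-O(1)$. Since $\tau_j$ is an infimum and $\omega_j$ has period $Mv$, we have
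\[
D_{\omega_j}(x',y')\geq|n_2-n_1|M\tau_j\geq N_{K'}(y'-x').
\]
We conclude by the triangle inequality for $N_{K'}$.
\end{proof}

\subsection{Proof of theorem~\ref{thm_vertex}}

By~\eqref{eq_between}, there is $\eta>0$ with $(1+\eta)N_F(z)<1$. We fix $e$ given by lemma~\ref{l_full}, and we define $\tau>0$ by $z=v/\tau$. Then $\tau_M<\tau<\tau_0$. By lemma~\ref{l_step}, some $\tau_j$ is within $2\kappa^2(\norm v+3)/M$ of $\tau$. So we can fix $a$ and $j$ such that $\norm{v/\tau_j-z}<\varepsilon/2$. The body $K'$ of lemma~\ref{l_line} is then at distance less than $\varepsilon/2$ from $\conv(K_C\cup\{\pm z\})$.

Let $C'$ be the diagonal mixture at the size $v$ with parameters $a,b,j$, for the diagonal that starts at the origin. Let $L=2^{a+b}L_v$. For each $\lambda\in L$, the configuration $C'$ agrees on $\Delta+\lambda$ with the translate of $\omega_j$ by $\lambda$. Outside these sets, it agrees with $C$. In particular $C'\geq\omega_j\geq C$. By (P1), we get $N_{C'}\leq N_C$ and $N_{C'}(v)\leq\tau_j$, which means that
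\[
K'\subseteq K_{C'} .
\]

For the other inclusion, note that each linear form $x\mapsto x_i/v_i-x_{i'}/v_{i'}$ is bounded by $1$ in absolute value on $\Delta$, and takes values in $2^{a+b}\Z$ on $L$. If all these forms vanish at $\lambda\in L$, then $\lambda\in\Z Mv$, so $\lambda$ preserves $\Delta$ and $\omega_j$. Hence the least distance between two distinct sets $\Delta+\lambda$, $\lambda\in L$, tends to infinity with $b$.

Let $R\geq1$ be an integer. For $b$ large enough, a chain of $\Til(C')$ of length at most $R$ meets at most one of these sets, so it is a chain of a translate of $\Til(\omega_j)$. We cut a shortest chain from $t(x)$ to $t(y)$, of length $s=D_{C'}(x,y)$, into at most $s/R+1$ such pieces, and we apply lemma~\ref{l_line} to each of them. This gives
\[
N_{K'}(y-x)\leq s+c(s/R+1).
\]
By proposition~\ref{prop_per} and homogeneity, we deduce $N_{K'}\leq(1+c/R)N_{C'}$, that is
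\[
K_{C'}\subseteq(1+c/R)K' .
\]
The constant $c$ does not depend on $b$, so $K_{C'}$ converges to $K'$ as $b$ tends to infinity. Finally, $\delta(C,C')\leq2^{-(a+b)(d-1)}$ tends to zero because $d\geq2$. Any large enough $b$ is therefore suitable. \qed

\section{Corona limits of $\Sub$-adic tilings}

We now iterate theorem~\ref{thm_vertex}, and we check that the whole construction can be carried out with a fixed finite set of substitutions.

\subsection{Substitutions}

Let $A=\{0,1,2,3,4\}$, and let $\varphi:A\to\{0,1\}$ send $0$ to $0$ and the other letters to $1$. A \defi{substitution} of size $n\in\{2,3,4\}^d$ sends each letter of $A$ to an array of size $n$ over $A$. It acts on arrays and on $A^{\Z^d}$ by replacing each letter with its image. Let $\Sub$ be the set of all these substitutions. It is finite, and it depends only on $d$.

For a sequence $s=(s_1,s_2,\dots)$ of elements of $\Sub$, we put
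\[
\widetilde X_s=\bigcap_{k\geq1}\ \bigcup_{u\in\Z^d}S^u\big(s_1\circ\dots\circ s_k(A^{\Z^d})\big),\qquad X_s=\varphi(\widetilde X_s).
\]
This is a decreasing intersection of non-empty compact invariant sets, so $X_s$ is a subshift. The \defi{blocks of level $k$} are the blocks $\varphi(s_1\circ\dots\circ s_k(x))$, for $x\in A$. Every element of $X_s$ is a translate of an infinite array of blocks of level $k$. The blocks of level $0$ are $0$ and $1$.

A body is \defi{computable} if some algorithm, given $x\in\Q^d$ and $n\geq1$, returns a rational number within $1/n$ of the gauge of $x$. Its support function is then computable in the same sense. The set $U$ below is that of example~\ref{ex_U}.

\begin{thm}\label{thm_sadic}
Let $K$ be a body such that $\frac1mU\subseteq\Int K$ and $K\subseteq\Int U$. There is a sequence $s$ of elements of $\Sub$ such that
\begin{itemize}
\item $\Til(\omega)$ has corona limit $K$ for every $\omega\in X_s$,
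\item $X_s$ is uniquely ergodic and has pure discrete spectrum,
\item almost every element of $X_s$ is Toeplitz.
\end{itemize}
If $K$ is computable, then $s$ can be chosen computable.
\end{thm}

\begin{cor}\label{cor_all}
Every body of $\R^d$, and in particular the Euclidean ball, is the corona limit of a uniformly repetitive tiling by translates of two cubes.
\end{cor}

\begin{proof}
Choose an integer $\rho$ with $K\subseteq\Int(\rho U)$, and then $m$ with $\frac\rho mU\subseteq\Int K$. Apply theorem~\ref{thm_sadic} to $K/\rho$, take a Toeplitz configuration $\omega\in X_s$, and dilate $\Til(\omega)$ by $\rho$.
\end{proof}

\begin{rem}
By~\eqref{eq_unif}, these tilings have a uniform directional speed in every direction, in the sense of~\cite{ACIK}. It is proved there that the corona limit of such a tiling is convex and symmetric. So corollary~\ref{cor_all} gives all the possible shapes in this class.
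\end{rem}

\subsection{Five blocks are enough}

We call \defi{family} a non-empty set of at most five blocks of the same size. A family $\mathcal F'$ is obtained from $\mathcal F$ in one step if, for some $n\in\{2,3,4\}^d$, every block of $\mathcal F'$ is an array of size $n$ of blocks of $\mathcal F$. It is \defi{derived} from $\mathcal F$ if it is obtained in finitely many steps. One step is described by one element of $\Sub$. So if $\mathcal F$ is the set of blocks of level $k$ for $s_1,\dots,s_k$, we can extend this finite sequence in such a way that any given family derived from $\mathcal F$ is the set of blocks of the last level.

\begin{lemma}\label{l_five}
Let $B,C,F$ be blocks of size $\ell$ with $C\leq F$, and let $C'$ be a diagonal mixture of $C$ and $F$ at a size $\ell'$ reachable from $\ell$. Then $\{B,C',F\}$, seen as a family of blocks of the size of $C'$, is derived from $\{B,C,F\}$.
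\end{lemma}

\begin{proof}
By repeating each block, we first bring $\{B,C,F\}$ to the size $\ell'$. Let $a,b,j$ be the parameters of $C'$. For $0\leq i\leq a+b$, we cut $C'$ into blocks of size $2^i\ell'$. Those outside the diagonal are equal to $C$. Each of the others corresponds to an interval $[k2^i,(k+1)2^i)$ of places of the diagonal.

If $i\leq a$, such an interval, reduced modulo $2^a$, is contained in $[0,j)$, or contained in $[j,2^a)$, or equal to the only one that meets both. In the second case, the block is $C$. So at most two blocks other than $C$ appear. If $i\geq a$, all the blocks of the diagonal are equal.

Together with $B$, $C$ and $F$, we thus have for each $i$ at most five blocks of size $2^i\ell'$. For $i\geq1$, each of them is an array of size $(2,\dots,2)$ of the blocks obtained for $i-1$. At the last step, we keep only $B$, $C'$ and $F$. If $a=b=0$, then $C'\in\{C,F\}$ and there is nothing to build; we may always discard this case by increasing $b$.
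\end{proof}

From now on we only use mixtures with $b\geq1$, as the proof of theorem~\ref{thm_vertex} allows. We say that a family \defi{encloses} $K$ if it consists of two blocks $B\leq F$ with
\[
K_B\subseteq\Int K\qquad\text{and}\qquad K\subseteq\Int K_F .
\]
It encloses $K$ \defi{with precision} $\varepsilon\in(0,1)$ if in addition
\[
(1-\varepsilon)K\subseteq\Int K_B,\qquad K_F\subseteq\Int\big((1+\varepsilon)K\big)\qquad\text{and}\qquad\delta(B,F)<\varepsilon .
\]

\begin{lemma}\label{l_stage}
If $\{B,F\}$ encloses $K$, then for every $\varepsilon\in(0,1)$ some family derived from it, in at least one step, encloses $K$ with precision $\varepsilon$.
\end{lemma}

\begin{proof}
Choose points $z_1,\dots,z_q$ in $\Int K$, and points $z_{q+1},\dots,z_r$ in the open neighbourhood $\Int K_F\cap\Int((1+\varepsilon)K)$ of $K$, such that
\[
(1-\varepsilon)K\subseteq\Int\conv\{\pm z_1,\dots,\pm z_q\}\qquad\text{and}\qquad K\subseteq\Int\conv\{\pm z_{q+1},\dots,\pm z_r\}.
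\]
Let $P_i=\conv(K_B\cup\{\pm z_1,\dots,\pm z_i\})$. Each term of the list
\[
(1-\varepsilon)K,\quad P_q,\quad K,\quad P_r,\quad(1+\varepsilon)K
\]
is contained in the interior of the next one. This remains true if $P_q$ and $P_r$ are replaced by close enough bodies.

Let $\eta>0$ and $C_0=B$. For $1\leq i\leq r$, let $C_i$ be the block given by theorem~\ref{thm_vertex} for $C_{i-1}$, $F$, $z_i$ and $\eta$. Taking the convex hull with two given points does not increase the Hausdorff distance, so $d_H(K_{C_i},P_i)\leq i\eta$. We also have $C_q\leq C_r$ and $\delta(C_q,C_r)\leq r\eta$. So for $\eta$ small enough, $\{C_q,C_r\}$ encloses $K$ with precision $\varepsilon$.

By lemma~\ref{l_five}, we derive successively the families $\{C_i,F\}$ for $i\leq q$, and then the families $\{C_q,C_i,F\}$ for $q<i\leq r$. One more step, in which we only repeat $C_q$ and $C_r$, gives $\{C_q,C_r\}$.
\end{proof}

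\subsection{Proof of theorem~\ref{thm_sadic}}

By example~\ref{ex_U}, the blocks of level $0$ enclose $K$. Using lemma~\ref{l_stage} repeatedly, we build a sequence $s$ and levels $n_1<n_2<\cdots$ such that the set $\{B_k,F_k\}$ of blocks of level $n_k$ encloses $K$ with precision $2^{-k}$.

Any infinite array of the blocks $B_k$ and $F_k$ lies between the periodic configurations $B_k$ and $F_k$. This applies to $B_{k+1}$, to $F_{k+1}$, and to a translate of each element of $X_s$. So all the hypotheses of theorem~\ref{thm_crit} hold for $X_s$, and we obtain the three properties.

Suppose now that $K$ is computable. An inclusion $P\subseteq\Int(\lambda K)$ or $\lambda K\subseteq\Int P$, with $\lambda$ a positive rational and $P$ a rational polytope, amounts to finitely many strict inequalities: on $N_K$ at the vertices of $P$ in the first case, on $h_K$ at the normals of its facets in the second. So it can be confirmed in finite time when it is true. By proposition~\ref{prop_per}, we can therefore confirm in finite time that a given family encloses $K$ with precision $2^{-k}$, when this is true.

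At the $k$-th stage, we run this test in parallel on all the proper finite extensions of the sequence already built, and we keep the first one that succeeds. By lemma~\ref{l_stage}, this search ends. The sequence $s$ so obtained is computable. \qed

\begin{rem}
The construction does not give a periodic sequence $s$, nor a linear bound on the repetitivity. We do not know whether the ball can be obtained with either of these stronger properties.
\end{rem}

\section{Corona limits forced by local rules}

In this section we state the characterization announced in the title, and we prove that its condition is sufficient. The necessity is the subject of the last section.

\subsection{Tile sets and main theorem}

A \defi{tile set} is given by an integer $q\geq1$ and finitely many coloured tiles. Each of them is a finite union of cubes of the grid $\frac1q\Z^d$, with connected interior, and each facet of the grid on its boundary carries a colour. A \defi{tiling by the tile set} is a tiling of $\R^d$ by translates of these tiles by vectors of $\frac1q\Z^d$, in which two tiles sharing a facet of the grid give it the same colour. The tile set \defi{forces} a compact set $K$ if it has at least one tiling, and if all its tilings have corona limit $K$.

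\begin{thm}\label{thm_rules}
A compact subset of $\R^d$ is forced by some tile set if and only if it is a computable body. In that case, it is forced by a tile set made of cubes of two sizes.
\end{thm}

\subsection{Proof that a computable body can be forced}

A set of \defi{Wang cubes} is a tile set with $q=1$ made of unit cubes. A subshift is \defi{sofic} if it is the image of the set of tilings by some set of Wang cubes, under a map that replaces each cube with a letter. This is equivalent to being a factor of a shift of finite type. We use the following extension of a theorem of Mozes (see~\cite{Mo}).

\begin{thm}[Aubrun and Sablik, \cite{AS}]\label{thm_AS}
Let $d\geq2$. Consider a finite set of $d$-dimensional substitutions over a finite alphabet $A$, each of them sending all the letters to rectangular arrays of a common size with all sides at least $2$. If $(s_1,s_2,\dots)$ is a computable sequence in this set, then the subshift
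\[
\bigcap_{k\geq1}\ \bigcup_{u\in\Z^d}S^u\big(s_1\circ\dots\circ s_k(A^{\Z^d})\big)
\]
is sofic.
\end{thm}

Let $K$ be a computable body. Dilating by an integer as in corollary~\ref{cor_all}, we may assume that $K$ satisfies the hypothesis of theorem~\ref{thm_sadic}. Let $s$ be the computable sequence given by this theorem. By theorem~\ref{thm_AS}, the subshift $\widetilde X_s$ is sofic, and so is $X_s$. Let $W$ be a set of Wang cubes and $\psi:W\to\{0,1\}$ be a map that sends the set of tilings by $W$ onto $X_s$.

We define a tile set on the grid $\frac1m\Z^d$. We cut each face of each $w\in W$ into $m^{d-1}$ facets, and we colour each facet by the pair made of the colour of the face and the position of the facet in this face. If $\psi(w)=1$, we keep $w$ as a single tile. If $\psi(w)=0$, we cut $w$ into $m^d$ small cubes, and we give to each inner facet a new colour, used only on its two sides.

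Consider a tiling by this tile set. The inner colours oblige the small cubes to assemble into complete copies of cubes of $W$. By the positions recorded in the outer colours, two unit cubes that share a facet share a whole face, with the same colour in $W$. So, up to a translation, we have a tiling by $W$. If we forget the colours, the initial tiling is thus a translate of $\Til(\omega)$ for some $\omega\in X_s$, and its corona limit is $K$. Conversely, each tiling by $W$ gives a tiling by our tile set, so there is at least one. \qed

\subsection{An example: an aperiodic tile set with circular growth}

\begin{cor}\label{cor_disc}
In the plane, there is a tile set made of squares of sides $1$ and $2$ that forces a disc. None of its tilings has a non-zero period.
\end{cor}

\begin{proof}
We take $m=2$ and we dilate by $2$. We need a computable disc $K$ with $U\subseteq\Int K$ and $K\subseteq\Int(2U)$. The radius $5/4$ is suitable for facet adjacency, and the radius $3/2$ for point adjacency.

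It is classical that a planar tile set having a tiling with a non-zero period also has a tiling with two independent periods. By proposition~\ref{prop_per}, the corona limit of such a tiling would be a polygon.
\end{proof}

\section{Local rules ensure convexity and computability}

We prove here the remaining implication of theorem~\ref{thm_rules}. We consider a tile set that forces a compact set $K$. After a dilation, we may assume that $q=1$. Let $\Omega$ be the compact space of its tilings, on which $\Z^d$ acts by translation, and let $r$ be the largest diameter of a tile. The pseudo-distance $D_T$ of a tiling $T\in\Omega$ satisfies
\begin{equation}\label{eq_bounds}
\frac{\norm{x-y}}r-1\leq D_T(x,y)\leq d(\norm{x-y}+1).
\end{equation}
A chain of length $n$ has diameter at most $r(n+1)$. So $D_T(x,y)$ depends only on the tiles of $T$ that meet a ball which can be computed from $x$ and $y$. In particular, it is a locally constant function of $T$.

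We will approximate $K$ from the inside using the largest distances that occur in $\Omega$, and from the outside using the fastest chains.

\subsection{Approximation from the inside}

Let $g(x)=\inf\{\lambda>0\mid x\in\lambda K\}$. The first lemma is the description of corona limits by directional speeds of~\cite{ACIK}, in the form that we need.

\begin{lemma}\label{l_gauge}
For all $T\in\Omega$ and $x\in\R^d$, we have $D_T(0,nx)/n\to g(x)$. The function $g$ is continuous, positively homogeneous and positive outside $0$, and $K=\{g\leq1\}$.
\end{lemma}

\begin{proof}
The functions $f_n(x)=D_T(0,nx)/n$ vanish at $0$, and~\eqref{eq_bounds} gives $|f_n(x)-f_n(y)|\leq d\norm{x-y}+d/n$. So every subsequence has a further subsequence that converges locally uniformly to a continuous function $f$, and $f(x)\geq\norm x/r$.

Let $\lambda>0$. The corona of $t(0)$ of order $\lfloor\lambda n\rfloor$, divided by $n$, is the closure of $\{f_n\leq\lambda\}$, and it converges to $\lambda K$. Hence
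\[
\{f<\lambda\}\subseteq\lambda K\subseteq\{f\leq\lambda\}.
\]
This shows that $f=g$, so the whole sequence converges. The function $g$ is positively homogeneous by definition. Thus $\{g\leq1\}$ is the closure of $\{g<1\}$, and it is equal to $K$.
\end{proof}

For $v\in\Z^d$, let $\alpha(v)=\max_{T\in\Omega}D_T(0,v)$. Since $\Omega$ is invariant under translation, we have $\alpha(-v)=\alpha(v)$ and $\alpha(v+v')\leq\alpha(v)+\alpha(v')$.

\begin{lemma}\label{l_inner}
For every $v\in\Z^d$, we have
\[
g(v)=\inf_{n\geq1}\frac{\alpha(nv)}n=\lim_{n\to\infty}\frac{\alpha(nv)}n .
\]
Consequently, $K$ is a body and $g=N_K$.
\end{lemma}

\begin{proof}
The infimum is the limit by subadditivity, and it is at least $g(v)$ by lemma~\ref{l_gauge}. Let $\varepsilon>0$. By the same lemma, the open sets
\[
\Omega_n=\{T\in\Omega\mid D_T(0,nv)<n(g(v)+\varepsilon)\},\qquad n\geq1,
\]
cover $\Omega$. By compactness, $\Omega_1,\dots,\Omega_{n_0}$ cover it for some $n_0$. Hence, in any tiling and from any point of $\Z v$, we can advance by some $nv$, with $1\leq n\leq n_0$, in less than $n(g(v)+\varepsilon)$ steps. Repeating this, we get $\alpha(kv)\leq k(g(v)+\varepsilon)+O(1)$ as $k$ tends to infinity. This proves the formula.

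It follows that $g$ is even and subadditive on $\Z^d$, and therefore on $\R^d$ by homogeneity and continuity. So $g$ is a norm, and $K$ is its unit ball.
\end{proof}

\subsection{Approximation from the outside}

For $p\in\Q^d$ and $n\geq1$, let
\[
\beta_n(p)=\max\{p\cdot x\mid x\in\Z^d,\ T\in\Omega,\ D_T(0,x)\leq n\}.
\]
Every tile is of the form $t(x)$ with $x\in\Z^d$. So by cutting a chain in two, we see that this sequence is subadditive in $n$.

\begin{lemma}\label{l_outer}
For every $p\in\Q^d$, we have $h_K(p)=\inf_{n\geq1}\beta_n(p)/n$.
\end{lemma}

\begin{proof}
Let $\gamma$ be this infimum, which is also the limit. In any tiling, each point of the $n$-th corona of $t(0)$ is within distance $1$ of a point $x\in\Z^d$ with $D_T(0,x)\leq n$. Hence $h_K(p)\leq\gamma$.

Suppose that $h_K(p)<\gamma'<\gamma$. For each $n$, there are a tiling $T$ and points $x_0=0,x_1,\dots,x_n$ of $\Z^d$ such that $D_T(x_i,x_{i+1})\leq1$ for all $i$, and $p\cdot x_n\geq\gamma n$. The finite sequence $u_i=p\cdot x_i-\gamma'i$ starts at $0$, ends at a value at least $(\gamma-\gamma')n$, and has increments bounded independently of $n$. Let $i$ be an index where it is minimal. Then $n-i$ tends to infinity with $n$, and
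\[
p\cdot(x_{i+k}-x_i)\geq\gamma'k\qquad\text{for }0\leq k\leq n-i .
\]

We translate the tiling by $-x_i$. The steps $x_{k+1}-x_k$ take finitely many values and $\Omega$ is compact, so we can pass to the limit along a subsequence. We obtain a tiling $T'\in\Omega$ and an infinite sequence $y_0=0,y_1,\dots$ in $\Z^d$, with $D_{T'}(y_k,y_{k+1})\leq1$ and $p\cdot y_k\geq\gamma'k$ for all $k$. The point $y_k$ is in the $k$-th corona of $t(0)$, and the corona limit of $T'$ is $K$. So $h_K(p)\geq\gamma'$, which is a contradiction.
\end{proof}

\subsection{Proof of the computability}

Each of the numbers $\alpha(v)$ and $\beta_n(p)$ is the maximum over $\Omega$ of a quantity that can be computed from the tiles meeting a known ball. We list the finitely many patches that cover this ball, respect the colours, and consist of tiles meeting it. By compactness, such a patch occurs in no tiling if and only if it cannot be extended to cover some larger ball. So by trying larger and larger balls, we eventually remove from the list every patch that does not occur, and no other one. The maximum over the remaining patches is a computable non-increasing sequence of rational numbers, whose limit is $\alpha(v)$ or $\beta_n(p)$.

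By lemmas~\ref{l_inner} and~\ref{l_outer}, we can therefore compute rational upper bounds converging to $N_K(v)$ from $v\in\Z^d$, and rational upper bounds converging to $h_K(p)$ from $p\in\Q^d$. Since $K$ is a body, we have
\[
N_K(v)=\sup_{p\in\Q^d\setminus\{0\}}\frac{|p\cdot v|}{h_K(p)} .
\]
So the upper bounds on $h_K$ provide lower bounds converging to $N_K(v)$. To know $N_K(v)$ within $1/n$, we run both computations until the two bounds differ by less than $1/n$. The case of $v\in\Q^d$ follows by homogeneity. Thus $K$ is a computable body, and theorem~\ref{thm_rules} is proved. \qed

\end{document}
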